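\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\A}{\mathcal{A}}
\newcommand{\R}{\mathbb{R}}

\begin{document}

\title[Minimal surfaces in $S^3$ with maximal symmetry]
{Existence and uniqueness of minimal surfaces in the three-sphere with maximal symmetry}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that an action of a finite group of order larger than $4(g-1)$ on a pair $(\Sigma_g,S^3)$, preserving both orientations, is realized by an embedded minimal surface exactly when $\Sigma_g$ is unknotted. We also show that every finite reflection group of rank four, with any cyclic order of its four walls, has an embedded minimal surface with quadrilateral fundamental piece, which is unique if its genus exceeds one. These results answer a question of Bai, Wang and Wang in full, give new surfaces of genera $11$, $16$, $41$, $57$, $97$, $169$, $241$, $1681$ and $2281$, and classify the most symmetric embedded minimal surfaces of every genus.
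\end{abstract}

\maketitle

\section{Introduction}

In \cite{L1} Lawson found closed embedded minimal surfaces $\xi_{m,n}$ of every genus in $S^3$, and in \cite{L2} he proved that every closed embedded minimal surface in $S^3$ is unknotted, that is, it bounds two handlebodies. In \cite{KPS} Karcher, Pinkall and Sterling obtained nine further examples from reflection groups. In \cite{BWW} Bai, Wang and Wang obtained seven more from the Hopf fibration, and compared all these surfaces with the most symmetric surfaces that topology allows.

To recall the comparison, let $\Sigma_g\subset S^3$ be a smooth closed connected surface of genus $g>1$. A smooth faithful action of a finite group on the pair $(\Sigma_g,S^3)$ is called \emph{extendable}. It is \emph{maximal} if it preserves the orientations of $\Sigma_g$ and $S^3$ and has the largest order among such actions of genus $g$. It is \emph{general maximal} if it has the largest order with no condition on orientations. These actions were determined in \cite{WWZZ} and \cite{WWZ}. For a minimal surface $M$, let $Isom(M)\subset O(4)$ be its symmetry group, and let $Isom^+(M)$ be the subgroup preserving both orientations.

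The question posed in \cite{BWW} is whether each maximal action on an unknotted surface is conjugate to the action of some $Isom^+(M)$, and whether each general maximal action is conjugate to the action of some $Isom(M)$. The cases left open there are six maximal actions, of genera $11$, $29$, $41$, $97$, $241$, $1681$, and two general maximal actions, of genera $11$ and $97$.

The purpose of this paper is to answer both parts, and to add uniqueness to the second. Our first result needs no maximality.

\begin{theorem}\label{Thm:A}
Let a finite group $G$ act on $(\Sigma_g,S^3)$, $g>1$, preserving both orientations. Suppose that $|G|>4(g-1)$, or more generally that $\Sigma_g/G$ is a sphere with four cone points. Then the action is conjugate to an isometric action on $(M,S^3)$, with $M$ a closed embedded minimal surface, if and only if $\Sigma_g$ is unknotted.
\end{theorem}

Now let $W\subset O(4)$ be a finite reflection group of rank four, with fundamental tetrahedron $T\subset S^3$. Number the faces $T_1,\dots,T_4$, with indices modulo $4$, and let $\pi/n_i$ be the angle between $T_i$ and $T_{i+1}$. We call a $W$-invariant closed embedded surface $M$ \emph{quadrilateral} if $M\cap T$ is a disk, each $M\cap T_i$ is an arc, and these four arcs form the boundary of the disk in their cyclic order.

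\begin{theorem}\label{Thm:B}
For every $W$ and every numbering of the faces there is a quadrilateral closed embedded minimal surface $M(W)$. Its genus is
\[
g=1+\frac{|W|}{4}\Big(2-\sum_{i=1}^4\frac1{n_i}\Big).
\]
If $g>1$, it is the only quadrilateral minimal surface for this group and numbering.
\end{theorem}

There are three cyclic orders up to reversal. Table \ref{tab:quad} gives the genera for the groups with linear Coxeter diagram $[p,q,r]$. The remaining group $D_4$ gives genus $17$.

\begin{table}[h]
\caption{Genera of the surfaces $M(W)$}\label{tab:quad}
\centerline{\begin{tabular}{|c|c|c|c|c|}
\hline
$W=[p,q,r]$ & $|W|$ & $(q,2,2,2)$ & $(p,2,r,2)$ & $(p,q,r,2)$\\\hline
$[m,2,n]$ & $4mn$ & $1$ & $(m-1)(n-1)$ & $(m-1)(n-1)$\\
$[3,3,2]$ & $48$ & $3$ & $3$ & $5$\\
$[4,3,2]$ & $96$ & $5$ & $7$ & $11$\\
$[5,3,2]$ & $240$ & $11$ & $19$ & $29$\\
$[3,3,3]$ & $120$ & $6$ & $\mathbf{11}$ & $\mathbf{16}$\\
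$[4,3,3]$ & $384$ & $17$ & $\mathbf{41}$ & $\mathbf{57}$\\
$[3,4,3]$ & $1152$ & $73$ & $\mathbf{97}$ & $\mathbf{169}$\\
$[5,3,3]$ & $14400$ & $601$ & $\mathbf{1681}$ & $\mathbf{2281}$\\\hline
\end{tabular}}
\end{table}

The first row consists of Lawson's surfaces, and the other entries with three right angles are the surfaces of \cite{KPS}. Bobenko, Heller and Schmitt \cite{BHS1,BHS2} studied quadrilateral surfaces numerically and found examples missing from \cite{KPS}. For the groups $[p,q,2]$, existence also follows from the eigenvalue optimization of Karpukhin, Kusner, McGrath and Stern \cite{KKMS}. As far as we know, existence had not been proved for the bold entries, nor for the genus $241$ surface with $|G|=2880$ given by Theorem \ref{Thm:A}.

Kapouleas and Wiygul \cite{KW} characterized Lawson's surfaces by their genus and full symmetry group, and Kusner, L\"u and Wang \cite{KLW} used smaller groups. These groups contain elements exchanging the two sides of the surface. Uniqueness of $\xi_{k-1,1}$ under the reflections alone was expected in \cite[Remark 4.6]{KW}, and is recorded as open by Karpukhin and Schulz \cite{KS}. It is a special case of the following.

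\begin{corollary}\label{Cor:C}
A closed embedded minimal surface of genus $g>1$, invariant under a reflection group $W$ of rank four with $|W|>8(g-1)$, is one of the surfaces $M(W)$. In particular, for $k\geq3$, a closed embedded minimal surface of genus $k-1$ invariant under the group $[k,2,2]$ of order $8k$ is congruent to $\xi_{k-1,1}$.
\end{corollary}

Table \ref{tab:max} lists the general maximal actions, one conjugacy class for each entry. This is the result of \cite{WWZ} in the form given in \cite[Table 2]{BWW}. The subscripts show the entries realized in \cite{L1}, \cite{KPS} and \cite{BWW}.

\begin{table}[h]
\caption{The largest symmetry groups}\label{tab:max}
\centerline{\begin{tabular}{|c|c|}
\hline order & genus $g$\\\hline
$48(g-1)$ & $6_{KPS}$\\
$32(g-1)$ & $73_{KPS}$\\
$24(g-1)$ & $\{5,25\}_L$, $\{5,11,17,601\}_{KPS}$, $\{25,121\}_{BWW}$, $\mathbf{11}$, $\mathbf{97}$\\
$16(l+1)^2$ & $\{l^2,\ l\neq5,11\}_L$\\
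$16(g+1)$ & $\{\text{all other } g\}_L$\\\hline
\end{tabular}}
\end{table}

\begin{theorem}\label{Thm:D}
(1) Every maximal action on an unknotted surface is conjugate to the action of $Isom^+(M)$ for some closed embedded minimal surface $M$.

(2) Every general maximal action is conjugate to the action of $Isom(M)$ for a closed embedded minimal surface $M$, and $M$ is unique up to congruence.

Hence Table \ref{tab:max} gives the largest order of $Isom(M)$ in each genus $g>1$. It is attained by exactly two surfaces if $g=5,11,25$, and by exactly one surface otherwise.
\end{theorem}

In section \ref{Sec:basic}, we minimize the energy of equivariant maps for each conformal modulus of a quadrilateral. Varying the conformal structure of a harmonic map is a classical method, see \cite{SU}. Our use of reflections to identify first eigenfunctions follows Choe and Soret \cite{CS}, and maximizing over the modulus is close in spirit to \cite{KKMS}.

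In section \ref{Sec:construction}, we show that a modulus which maximizes the least energy gives a minimal surface. We prove that it is embedded by nodal domain arguments in the style of Rad\'o.

In section \ref{Sec:unique}, we show that every modulus giving a minimal surface is a strict local maximum, so there is only one. This is a global counterpart of the comparison of the energy and area indices in \cite{EM,KS}.

In section \ref{Sec:existence}, we prove Theorem \ref{Thm:A}. We use the equivariant min-max theory proposed by Pitts and Rubinstein \cite{PR} and developed by Ketover \cite{K2}, who already used the scarcity of equivariant surgeries to control the genus in examples.

In section \ref{Sec:symmetry}, we prove Theorem \ref{Thm:D} and discuss what remains open.

\section{On reflection groups and harmonic maps}\label{Sec:basic}

\subsection{The chamber and the surface $X$}

Let $C\subset\R^4$ be the cone over $T$. Let $e_i$ be the inner unit normal of the wall containing $T_i$, and $\sigma_i$ the reflection in this wall. Let $f_1,\dots,f_4$ be the dual basis, so $\ip{f_i}{e_j}=\delta_{ij}$. We use the following standard facts, see \cite{Hu}.

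\begin{itemize}
\item[(R1)] $\ip{e_i}{e_j}\leq0$ for $i\neq j$, and $\ip{f_i}{f_j}\geq0$. Hence $\ip{v}{f_j}\geq|f_j|^2\ip{v}{e_j}$ for $v\in C$.
\item[(R2)] Each $W$-orbit meets $C$ exactly once. The stabilizer of $v\in C$ is generated by the $\sigma_i$ that fix $v$.
\item[(R3)] Any two chambers in the half space $\ip{\cdot}{e_j}\geq0$ are joined by a gallery in this half space. These chambers include $\gamma C$ for every $\gamma$ in the group generated by the $\sigma_i$, $i\neq j$.
\item[(R4)] $\R^4$ is the orthogonal sum of pairwise non-isomorphic irreducible $W$-subspaces $V_\alpha$. Each pair $e_j,f_j$ lies in one $V_\alpha$, and $C$ is the sum of the cones $C\cap V_\alpha$.
\end{itemize}

Let $R=[0,1]^2$, with sides $s_1=\{x=0\}$, $s_2=\{y=0\}$, $s_3=\{x=1\}$, $s_4=\{y=1\}$. Let $X$ be the quotient of $W\times R$ by the relations $(\gamma,p)\sim(\gamma\sigma_i,p)$ for $p\in s_i$. It is a closed connected orientable surface on which $W$ acts with fundamental domain $R$. Counting cells gives the genus stated in Theorem \ref{Thm:B}.

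For $t\in\R$, the coordinate $z=e^{-t/2}x+ie^{t/2}y$ on $R$ makes $X$ a Riemann surface $X_t$, on which the reflections act anticonformally. At the corner $z_0=s_i\cap s_{i+1}$ a local coordinate is $\zeta=(z-z_0)^{2/n_i}$.

Let $X_j$ be the union of the squares $\gamma R$ for which $\gamma C$ lies in the half space $\ip{\cdot}{e_j}\geq0$. Its boundary is the fixed set of $\sigma_j$, a union of smooth curves. By (R3), its interior is connected and contains $R\setminus s_j$.

\subsection{The least energy}

We call $w\in H^1(R,\R^4)$ \emph{admissible} if $\ip{w}{e_i}=0$ on $s_i$ for all $i$. We identify such a map with its equivariant extension to $X$. Its components $w_\alpha$ in the subspaces $V_\alpha$ are also admissible. Let $\A$ be the set of admissible maps with values in $T$, and put
\[
E_t(u)=\frac12\int_R\big(e^t|u_x|^2+e^{-t}|u_y|^2\big)\,dx\,dy,\qquad \mu(t)=\inf_{u\in\A}E_t(u).
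\]
Thus $|W|E_t$ is the Dirichlet energy on $X_t$.

\begin{lemma}\label{Lem:min}
The infimum $\mu(t)$ is attained, and every minimizer is a smooth harmonic map $X_t\to S^3$. The function $\mu$ is positive and continuous, and tends to $0$ as $t\to\pm\infty$.
\end{lemma}

\begin{proof}
A geodesic from $f_4/|f_4|$ to $f_2/|f_2|$, parametrized by $y$, defines a map in $\A$ whose energy is a constant times $e^{-t}$. Using $f_1,f_3$ and $x$ gives a constant times $e^t$. Hence $\mu$ tends to $0$ at both ends. Continuity follows from $E_t\leq e^{|t-t'|}E_{t'}$. The set $\A$ is weakly closed and contains no constant, so $\mu(t)$ is attained and positive.

Let $\Pi$ be the nearest point projection of $\R^4$ onto $C$. It is $1$-Lipschitz and satisfies $|\Pi v|^2=|v|^2-\operatorname{dist}(v,C)^2$. Moreover $\Pi v=v+\sum c_je_j$ with $c_j\geq0$ and $c_j\ip{\Pi v}{e_j}=0$. Suppose $\ip{v}{e_i}=0$. If $c_i>0$, then $\ip{\Pi v}{e_i}=0$. If $c_i=0$, then $\ip{\Pi v}{e_i}\leq0$ by (R1), so again it is $0$. Hence $\Pi$ preserves admissibility.

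Let $u$ be a minimizer and $\phi:X\to\R^4$ a smooth equivariant map. Put $w^\epsilon=(u+\epsilon\phi)/|u+\epsilon\phi|$. Its distance from $C$ is uniformly $O(\epsilon)$, so $|\Pi w^\epsilon|^2\geq1-c\epsilon^2$ for a constant $c$. Since $\Pi w^\epsilon/|\Pi w^\epsilon|\in\A$, we get
\[
E_t(w^\epsilon)\geq(1-c\epsilon^2)E_t(u)
\]
for small $\epsilon$ of both signs. So the first variation in the direction $\phi$ vanishes. Averaging over $W$ removes the condition that $\phi$ be equivariant. Thus $u$ is weakly harmonic on $X_t$, and it is smooth by H\'elein's theorem \cite{He}.
\end{proof}

\subsection{First eigenfunctions}

Let $u\in\A$ be harmonic on $X_t$, so that $\Delta u+|du|^2u=0$. For admissible $w$, define the conformally invariant quantity
\[
Q_u(w)=\int_R\big(|dw|^2-|du|^2|w|^2\big)=\sum_\alpha Q_u(w_\alpha).
\]
If $w\in\A$, then $Q_u(w)=2E_t(w)-2E_t(u)$. We call $u$ \emph{full} if no $u_\alpha$ vanishes identically. By (R4), this means that $u(X)$ spans $\R^4$.

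\begin{lemma}\label{Lem:first}
Let $u\in\A$ be harmonic on $X_t$, and suppose $u_\alpha\not\equiv0$.

(a) If $e_j\in V_\alpha$, then $\ip{u}{e_j}$ is positive in the interior of $X_j$, and its inner normal derivative is positive on $\partial X_j$.

(b) For admissible $w$ with values in $V_\alpha$ we have $Q_u(w)\geq0$, with equality only for constant multiples of $u_\alpha$.

(c) If $u$ is full, then it minimizes $E_t$, and every minimizer has the form $\sum c_\alpha u_\alpha$ with constants $c_\alpha$.
\end{lemma}

\begin{proof}
The function $\psi=\ip{u}{e_j}$ is odd under $\sigma_j$ and nonnegative on $X_j$, hence superharmonic there. It is not identically zero, because the orbit of $e_j$ spans $V_\alpha$. The strong maximum principle and Hopf's boundary lemma give (a).

So $\psi$ is a first Dirichlet eigenfunction of $\Delta+|du|^2$ on $X_j$, with eigenvalue $0$. The function $\varphi=\ip{w}{e_j}$ is also odd under $\sigma_j$. Therefore
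\[
\int_X\big(|d\varphi|^2-|du|^2\varphi^2\big)\geq0,
\]
with equality only if $\varphi=c\psi$. By equivariance, the integral is unchanged when $e_j$ is replaced by $\gamma e_j$. By irreducibility, $\sum_{\gamma\in W}\ip{v}{\gamma e_j}^2$ is a positive multiple of $|v|^2$ on $V_\alpha$. Summing over $\gamma$ gives $Q_u(w)\geq0$. If equality holds, then $w-cu_\alpha$ is orthogonal to every $\gamma e_j$, so it vanishes. This proves (b), and (c) follows by summing over $\alpha$.
\end{proof}

\subsection{Hopf differentials}

The next observation is well known for quadrilaterals, compare \cite{BHS2}.

\begin{lemma}\label{Lem:hopf}
Let $\Phi$ be a holomorphic quadratic differential on $X_t$ which is invariant under the rotations in $W$ and real along the sides of $R$. Then $\Phi=c\,dz^2$ on $R$ for a real constant $c$.
\end{lemma}

\begin{proof}
At a corner, invariance under a rotation of order $n_i$ shows that $\Phi$ is a holomorphic multiple of $\zeta^{n_i-2}d\zeta^2$, and hence of $dz^2$. So $\Phi/dz^2$ is bounded and holomorphic on $R$, and real on the sides. It is therefore constant.
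\end{proof}

For a smooth equivariant map $u$, the normal derivative along $s_i$ is parallel to $e_i$, and the tangential derivative is orthogonal to $e_i$. So Lemma \ref{Lem:hopf} applies to the Hopf differential $\ip{u_z}{u_z}dz^2$ of a harmonic map $u\in\A$. Integrating over $R$, we see that $u$ is weakly conformal if and only if
\[
D_t(u):=\frac{\partial}{\partial t}E_t(u)=\frac12\int_R\big(e^t|u_x|^2-e^{-t}|u_y|^2\big)\,dx\,dy=0.
\]
A minimizer of $E_t$ with $D_t(u)=0$ will be called a \emph{solution for $t$}.

\section{The construction of minimal surfaces}\label{Sec:construction}

\subsection{The choice of the modulus}

By Lemma \ref{Lem:min}, $\mu$ attains its maximum.

\begin{proposition}\label{Pro:exist}
If $\mu$ attains its maximum at $t$, there is a solution for $t$.
\end{proposition}

\begin{proof}
Take $t_k\uparrow t$ and minimizers $u^k$ of $E_{t_k}$. Then
\[
E_t(u^k)\geq\mu(t)\geq\mu(t_k)=E_{t_k}(u^k).
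\]
Since the energy of a fixed map is convex in the parameter, $D_t(u^k)\geq0$. Also $E_t(u^k)\to\mu(t)$. So a subsequence converges weakly, and with convergence of energies, hence strongly, to a minimizer $u'$ of $E_t$ with $D_t(u')\geq0$. In the same way $t_k\downarrow t$ gives a minimizer $u''$ with $D_t(u'')\leq0$.

We claim that $Q_{u'}(u''_\alpha)\geq0$ for all $\alpha$. If $u'_\alpha\not\equiv0$, this is Lemma \ref{Lem:first}(b). Otherwise put $v=u'+\epsilon u''_\alpha$ with $\epsilon>0$. By (R4), $v/|v|\in\A$. Since $u'$ and $u''_\alpha$ take values in orthogonal subspaces,
\[
\big|d(v/|v|)\big|^2\leq\frac{|du'|^2+\epsilon^2|du''_\alpha|^2}{1+\epsilon^2|u''_\alpha|^2}.
\]
Hence $0\leq2E_t(v/|v|)-2E_t(u')\leq\epsilon^2Q_{u'}(u''_\alpha)+O(\epsilon^4)$, which proves the claim.

The numbers $Q_{u'}(u''_\alpha)$ add up to $2E_t(u'')-2E_t(u')=0$, so they all vanish. By Lemma \ref{Lem:first}(b), we can write $u'_\alpha=a_\alpha v_\alpha$ and $u''_\alpha=b_\alpha v_\alpha$, where $a_\alpha,b_\alpha\geq0$ are constants and $v_\alpha$ is admissible with values in $C\cap V_\alpha$. The maps
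\[
u^\lambda=\sum_\alpha\sqrt{(1-\lambda)a_\alpha^2+\lambda b_\alpha^2}\;v_\alpha,\qquad0\leq\lambda\leq1,
\]
have unit length and belong to $\A$. Both $E_t(u^\lambda)$ and $D_t(u^\lambda)$ are affine in $\lambda$. So all $u^\lambda$ are minimizers, and one of them has $D_t(u^\lambda)=0$.
\end{proof}

\subsection{Nodal domains}

In the rest of this section $u$ is any solution.

\begin{lemma}\label{Lem:full}
The map $u$ is full. For $p\in R$, we have $u(p)\in T_j$ if and only if $p\in s_j$. Moreover, $u:X\to S^3$ is an immersion at every point of $\partial R$.
\end{lemma}

\begin{proof}
If $\ip{u}{e_j}\equiv0$, then $u\circ\sigma_j=u$, so the normal derivative of $u$ vanishes on $s_j$. By conformality $du=0$ on $s_j$. This is impossible, since the differential of a nonconstant harmonic map of a surface has isolated zeros. So $u$ is full. The other claims follow from Lemma \ref{Lem:first}(a) and conformality.
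\end{proof}

For $\ell=\sum\ell_jf_j\neq0$, the function $\varphi=\ip{u}{\ell}$ solves $\Delta\varphi+|du|^2\varphi=0$ and is not identically zero. A \emph{positive} or \emph{negative domain} is a component of $\{\varphi>0\}$ or $\{\varphi<0\}$ in the closed square $R$.

\begin{lemma}\label{Lem:nodal}
Suppose that $\varphi$ takes both signs on $R$. Then every positive domain meets a side $s_j$ with $\ell_j<0$, and every negative domain meets a side $s_j$ with $\ell_j>0$.
\end{lemma}

\begin{proof}
It suffices to treat a positive domain $U$. Suppose that $U$ meets only sides $s_i$ with $\ell_i\geq0$. On such a side, the outer normal derivative $\partial_nu$ is a negative multiple of $e_i$, so $\partial_n\varphi\leq0$. Since $\ip{u}{f_i}\geq0$ on $R$ for all $i$, and $\varphi$ takes a negative value, some $\ell_j$ is negative.

Let $w=\varphi f_j$ on $U$ and $w=0$ on $R\setminus U$. This map is admissible, because $U$ misses $s_j$ and $f_j$ is orthogonal to the other $e_i$. Integration by parts gives
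\[
Q_u(w)=|f_j|^2\int_{U\cap\partial R}\varphi\,\partial_n\varphi\leq0.
\]
By Lemma \ref{Lem:first}(b), $w$ is a nonzero multiple of some $u_\alpha$. But $u_\alpha$ has no zeros in the interior of $R$, while $w$ vanishes wherever $\varphi<0$.
\end{proof}

The domains are open in $R$. So the paths to the sides provided by Lemma \ref{Lem:nodal} can be chosen in the interior of $R$ except for their ends, and can be made to end away from the corners.

\subsection{Embeddedness}

By (R1) and Lemma \ref{Lem:full}, $\ip{u}{f_j}>0$ on $R\setminus s_j$. Opposite sides are disjoint, so we can define $h=(h_1,h_2):R\to[0,1]^2$ by
\[
h_1=\frac{\ip{u}{f_1}}{\ip{u}{f_1+f_3}},\qquad h_2=\frac{\ip{u}{f_2}}{\ip{u}{f_2+f_4}}.
\]

\begin{lemma}\label{Lem:h}
(a) $h_1$ is strictly increasing in $x$ along $s_2$ and $s_4$, and $h_2$ is strictly increasing in $y$ along $s_1$ and $s_3$.

(b) The Jacobian of $h$ is positive in the interior of $R$.
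\end{lemma}

\begin{proof}
(a) We treat $h_1$ on $s_2$, the other cases being the same. For $\ell=(1-c)f_1-cf_3$, the function $\varphi$ has the sign of $h_1-c$. Suppose that $p$ lies to the left of $q$ in the interior of $s_2$, and $h_1(p)>c>h_1(q)$. By Lemma \ref{Lem:nodal}, $p$ is joined to $s_3$ in $\{\varphi>0\}$, and $q$ is joined to $s_1$ in $\{\varphi<0\}$. These two paths must cross, which is absurd. So $h_1$ is nondecreasing.

If $h_1=c$ on a subarc of $s_2$, then $\varphi$ vanishes there. So does $\partial_n\varphi$, because $\ell_2=0$. This contradicts unique continuation.

(b) Suppose that $dh$ is singular at an interior point $p$. Then $\varphi(p)=0$ and $d\varphi(p)=0$ for some nonzero vector
\[
\ell=a\big((1-h_1(p))f_1-h_1(p)f_3\big)+b\big((1-h_2(p))f_2-h_2(p)f_4\big).
\]
Near $p$, the function $\varphi$ is asymptotic to a homogeneous harmonic polynomial of degree at least $2$. So there are four consecutive nodal sectors at $p$ with signs $+,-,+,-$.

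Since $\ell_1\ell_3\leq0$ and $\ell_2\ell_4\leq0$, the sides with $\ell_j>0$ form one arc $P$ of $\partial R$, and those with $\ell_j<0$ form one arc $N$. The interiors of $P$ and $N$ are disjoint. By Lemma \ref{Lem:nodal}, there are paths in $\{\varphi>0\}$ leaving $p$ through the two positive sectors and ending in the interior of $N$. We close them up by an arc in $N$. In the same way the two negative sectors give a closed curve through $p$, closed up in $P$. These two closed curves in the plane meet only at $p$, where they cross. This is impossible.

So the Jacobian does not vanish in the interior. To find its sign, take an interior point of $s_2$ with $\partial_xh_1>0$. There $u_y$ is a positive multiple of $e_2$, so $\partial_yh_1=0$ and $\partial_yh_2>0$. Hence the Jacobian is positive.
\end{proof}

\begin{proposition}\label{Pro:embed}
Every solution is an embedding of $X$, and its image is a quadrilateral minimal surface.
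\end{proposition}

\begin{proof}
By Lemmas \ref{Lem:full} and \ref{Lem:h}(b), $u$ is a conformal harmonic immersion, hence minimal.

Take $c\in\R^2\setminus h(\partial R)$. Follow a continuous argument $\theta$ of $h-c$ along $s_2,s_3,s_4,s_1$, counterclockwise from $(0,0)$, with initial value in $[-3\pi/2,\pi/2)$. Along $s_2$ the function $h_1$ increases, so $\theta$ cannot reach $\pi/2$ from below. In the same way, by Lemma \ref{Lem:h}(a), it cannot reach $\pi$ along $s_3$, nor $3\pi/2$ along $s_4$, nor $2\pi$ along $s_1$. The total change of $\theta$ is thus less than $4\pi$, and the winding number is at most $1$.

By Lemma \ref{Lem:h}(b), $c$ has at most one preimage. The map $h$ is open in the interior of $R$, and $h(\partial R)$ is nowhere dense. So $h$, and hence $u$, is injective in the interior of $R$. By Lemma \ref{Lem:h}(a), $u$ is injective on each side. By Lemma \ref{Lem:full} it is then injective on $R$, and by (R2) the points $p\in R$ and $u(p)$ have the same stabilizer. Since $T$ meets each orbit once, $u$ is injective on $X$ and $u(X)\cap T=u(R)$.
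\end{proof}

Propositions \ref{Pro:exist} and \ref{Pro:embed} prove the existence part of Theorem \ref{Thm:B}.

\section{The uniqueness of minimal surfaces}\label{Sec:unique}

\subsection{Parallel surfaces}

\begin{lemma}\label{Lem:locmax}
If there is a solution for $t_0$, then $\mu$ has a strict local maximum at $t_0$.
\end{lemma}

\begin{proof}
Let $u$ be the solution and $\nu$ its unit normal. Along $s_i$ the vector $e_i$ is tangent to the surface, so $\sigma_i$ fixes $\nu$ there. Hence $\nu$ is equivariant. By Lemma \ref{Lem:hopf}, $\ip{u_{zz}}{\nu}$ is a real constant on $R$, and it is nonzero because $u$ is full. So, for one choice of the sign of $\nu$,
\[
\nu_x=-\kappa u_x,\qquad\nu_y=\kappa u_y,
\]
where $\kappa$ is bounded and is positive in the interior of $R$.

For small $|s|$, the map $u^s=u\cos s+\nu\sin s$ is an equivariant embedding. By Lemma \ref{Lem:first}(a), $|\ip{\nu}{e_j}|$ is bounded by a constant times $\ip{u}{e_j}$ on $X_j$, so $u^s\in\A$. The area element of $u^s$ is that of $u$ multiplied by $\cos^2s-\kappa^2\sin^2s$. The quadrilateral $u^s(R)$ has a conformal parametrization, respecting the sides, for a unique parameter $t(s)$. Its energy equals its area, so for $s\neq0$
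\begin{equation}\label{eq:less}
\mu(t(s))\leq Area(u^s(R))<Area(u(R))=\mu(t_0).
\end{equation}

In the metric induced by $u^s$, the Dirichlet integral of a function $\varphi$ on $R$ is
\[
\int_R\big(a\,e^{t_0}\varphi_x^2+a^{-1}e^{-t_0}\varphi_y^2\big)\,dx\,dy,\qquad a=\frac{\cos s+\kappa\sin s}{\cos s-\kappa\sin s}.
\]
Its minimum among functions equal to $0$ on $s_1$ and $1$ on $s_3$ is $e^{t(s)}$. The corresponding minimum for $s_2$ and $s_4$ is $e^{-t(s)}$. In particular $t(s)$ is continuous, and $t(0)=t_0$.

For $s<0$ we have $a<1$ in the interior, and the test function $x$ gives $t(s)<t_0$. For $s>0$ the test function $y$ gives $t(s)>t_0$. So the values $t(s)$ fill a neighborhood of $t_0$, and \eqref{eq:less} proves the lemma.
\end{proof}

\subsection{The proofs of uniqueness}

Let $M$ be a $W$-invariant closed embedded minimal surface of positive genus. It is connected by Frankel's theorem \cite{Fr}. It cannot be tangent to a mirror, for it would then be a graph over the mirror equal to its own reflection, and would coincide with the mirror. So $M$ meets the mirrors orthogonally. It misses the vertices of $T$, and $M\cap T$ is a surface with corners on the edges of $T$, whose angles are the dihedral angles.

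\begin{proof}[Proof of uniqueness in Theorem \ref{Thm:B}]
Let $M^1,M^2$ be quadrilateral minimal surfaces of genus $g>1$. Uniformizing $M^k\cap T$ and reflecting gives conformal harmonic embeddings $u^k:X_{t_k}\to S^3$ in $\A$, with images $M^k$. They are full, so they are solutions by Lemma \ref{Lem:first}(c).

Suppose $t_1<t_2$. By Lemma \ref{Lem:locmax}, the minimum of $\mu$ on $[t_1,t_2]$ is attained at an interior point $t_3$. Let $u$ minimize $E_{t_3}$. For $t$ near $t_3$,
\[
E_t(u)\geq\mu(t)\geq\mu(t_3)=E_{t_3}(u).
\]
So $D_{t_3}(u)=0$ and $u$ is a solution. Then $t_3$ is a strict local maximum of $\mu$ by Lemma \ref{Lem:locmax}, a contradiction. Hence $t_1=t_2$.

By Lemma \ref{Lem:first}(c), $u^2=\sum c_\alpha u^1_\alpha$, and $c_\alpha>0$ since both maps are full and send $R$ into $C$. As both have unit length, $\sum(c_\alpha^2-1)|u^1_\alpha|^2=0$. A closed connected surface in $S^3$ contained in the zero set of a nonzero quadratic form is a sphere or a torus. Since $g>1$, all $c_\alpha$ equal $1$, and $M^1=M^2$.
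\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor:C}]
The surface $M\cap T\cong M/W$ is connected. It meets all four faces, since otherwise $M$ would be disconnected. Let its corners have angles $\pi/m_1,\dots,\pi/m_k$. Then
\[
-\frac14<\frac{2-2g}{|W|}=\chi(M\cap T)-\frac12\sum_{j=1}^k\Big(1-\frac1{m_j}\Big)<0,
\]
and each corner subtracts at least $1/4$. Hence $M\cap T$ is a disk with at most four corners. As it meets four faces, $M$ is quadrilateral for some numbering, and Theorem \ref{Thm:B} applies.

For $[k,2,2]$ we have $8k>8(k-2)$. The two cyclic orders of genus $k-1$ are exchanged by an isometry of $T$, so they give congruent surfaces. The surface $\xi_{k-1,1}$ satisfies the hypotheses, so it is one of them.
\end{proof}

\section{The existence of minimal surfaces for extendable actions}\label{Sec:existence}

In this section we prove Theorem \ref{Thm:A}. Necessity is Lawson's theorem \cite{L2}. So let $\Sigma=\Sigma_g$ be unknotted. By geometrization we may assume $G\subset SO(4)$, see \cite{DL}. The group $G$ preserves each side of $\Sigma$. Put $\mathcal{O}=S^3/G$ and $F=\Sigma/G$. It is enough to find a minimal surface $M$ such that $(\mathcal{O},F)$ is diffeomorphic to a quotient of $(S^3,M)$ by isometries, since the diffeomorphism lifts to a conjugation.

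\subsection{The two sides}

We use the following consequences of the equivariant Dehn lemma, see \cite[section 2]{WWZZ}.

\begin{itemize}
\item[(O1)] A $2$-suborbifold of $\mathcal{O}$ which is a sphere with at most three cone points lifts to a union of spheres.
\item[(O2)] If $|G|>4(g-1)$, then $F$ is a sphere with four cone points.
\item[(O3)] If $F$ is a sphere with four cone points and $\Sigma$ is unknotted, a meridian disk cuts each side of $F$ into two discal orbifolds. If the disk has a cone point, the side is a regular neighborhood of a singular edge with two distinct ends. Otherwise the side is a ball whose singular set is a trivial tangle with two strings.
\end{itemize}

In particular the underlying space of $\mathcal{O}$ is $S^3$. Each side of $F$ is a regular neighborhood of an arc, which is either the singular edge or an arc joining the two strings. Lifting the product structure between these two arcs, we get a \emph{$G$-sweepout} through $\Sigma$. This is a smooth family of $G$-invariant surfaces, transverse to the singular set and missing its vertices, which sweeps out $S^3$ from one invariant graph to another.

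\subsection{Groups with no invariant great sphere}

A \emph{$G$-neck-pinch} replaces an annulus in a $G$-invariant surface by two disks which bound a ball together with it, and does the same to all translates. The ball either misses the singular set, or meets it in one arc of a rotation axis joining the two disks. We use Ketover's theorem in the following form; see \cite[Theorem 1.3 and section 5]{K2}, which adapts \cite{K1}, and compare \cite{FS}. The limit is connected by \cite{Fr}.

\begin{theorem}[Ketover]\label{Thm:Ketover}
Let $G\subset SO(4)$ be finite, and let $\Sigma$ be a surface in a $G$-sweepout. There are a $G$-invariant closed embedded minimal surface $M$, an integer $n\geq1$, and surfaces $G$-isotopic to $\Sigma$ which converge to $nM$ as varifolds. Let $N$ be a thin tubular neighborhood of $M$. After finitely many $G$-neck-pinches and after discarding components, a late member of the sequence becomes a union of $n$ surfaces in $N$, each isotopic to $M$ there.
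\end{theorem}

\begin{proposition}\label{Pro:minmax}
If $G$ preserves no great sphere, then $\Sigma$ is $G$-isotopic to a minimal surface.
\end{proposition}

\begin{proof}
Consider a $G$-neck-pinch on a surface $G$-isotopic to $\Sigma$, which we also call $\Sigma$. In $\mathcal{O}$ it is a surgery along a disk with at most one cone point, whose boundary is a simple closed curve $c$ in $F$.

If $c$ has two cone points on each side, the result consists of two spheres with at most three cone points each. By (O1) only spheres remain in $S^3$.

Otherwise $c$ lifts to the boundaries of disjoint disks in $\Sigma$. Each of them forms a sphere with a surgery disk. The rest of $\Sigma$ is connected, so each of these spheres bounds a ball away from the rest of $\Sigma$. These balls are disjoint, and their stabilizers act as cyclic groups of rotations. Pushing across them shows that the result consists of spheres and one surface $G$-isotopic to $\Sigma$.

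Neck-pinches on spheres give only spheres. So at every stage there is at most one component of positive genus, and it is $G$-isotopic to $\Sigma$.

Apply Theorem \ref{Thm:Ketover}. The surface $M$ is not a sphere, since a minimal sphere is a great sphere \cite{Al}. Hence $n=1$, and there is a surface $\Sigma'\subset N$ which is $G$-isotopic to $\Sigma$ and isotopic to $M$ in $N$. The region between $\Sigma'$ and a component of $\partial N$ is diffeomorphic to $\Sigma\times[0,1]$. Since $G$ preserves the sides of $\Sigma'$, it preserves this region and each of its ends. By \cite[Theorem 8.1]{MSc}, such an action is conjugate to a product action. So $\Sigma'$ is $G$-isotopic to a component of $\partial N$, and hence to $M$.
\end{proof}

\subsection{Groups with an invariant great sphere}

Here the min-max limit might be the sphere, so we use Theorem \ref{Thm:B} instead.

\begin{proposition}\label{Pro:sphere}
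If $G$ preserves a great sphere $S$, then the action on $(\Sigma,S^3)$ is conjugate to an isometric action on some $(M(W),S^3)$.
\end{proposition}

\begin{proof}
The group $G$ acts faithfully on $S$, as a group $K\subset O(3)$. We first list the possible singular sets of $\mathcal{O}$.

If $G$ fixes a point, then $\mathcal{O}$ is a suspension. Its singular set is an unknot or a theta graph.

Otherwise $K$ contains orientation reversing elements. Let $K^+=K\cap SO(3)$. Then $\mathcal{O}$ is the cone on $S/K^+$, with its boundary folded by an orientation reversing involution. This involution is a reflection, since the underlying space of $\mathcal{O}$ is not $\R P^3$. Its fixed circle is singular of index $2$. The sphere $S/K^+$ has zero, two or three cone points. If it has none, or two which are both on the fixed circle, then $G$ fixes a point. There remain three cases. Two exchanged cone points give a Hopf link with indices $2,n$. Three fixed cone points give a tetrahedral graph. One fixed and two exchanged cone points give a handcuff graph, that is, two loops joined by an edge.

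\emph{The unknot and the Hopf link.} By (O3) both sides of $F$ are trivial tangles. They are determined by two slopes on $F$, whose distance is the determinant of the link, namely $1$ or $2$. Any two pairs of slopes at distance $1$, or at distance $2$, are equivalent under diffeomorphisms of $F$. Also, an involution of $F$ fixing all slopes exchanges the components of the Hopf link. So $(\mathcal{O},F)$ is determined by the link and its indices.

Take $W=[n,2,2]$ and the surface $M(W)$ of genus $n-1$. Let $\mathbb{Z}_n$ and $\mathbb{Z}_2$ be the rotation groups of the two dihedral factors of $W$. The quotients of $(S^3,M(W))$ by $\mathbb{Z}_n$ and by $\mathbb{Z}_n\times\mathbb{Z}_2$ are the required pairs, with cone points $(n,n,n,n)$ and $(2,2,n,n)$.

In the other cases the singular set has vertices. By (O3), $F$ bounds a regular neighborhood of an edge $a$ with distinct ends, so $a$ determines $F$. The same holds for the quotient of any minimal surface, provided this quotient is a sphere with four cone points.

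\emph{The tetrahedral graph.} Here $K$ is a reflection group of rank three, $G$ is the rotation subgroup of $W=K\times\mathbb{Z}_2$, and $\mathcal{O}$ is the double of $T$. Number the faces so that $a=T_1\cap T_3$. Then $M(W)/G$ is the double of a quadrilateral separating $a$ from the opposite edge. It bounds a regular neighborhood of $a$.

\emph{The theta graph.} Here $G$ is conjugate to the rotation subgroup of a reflection group $K'\subset O(3)$ of rank three. Let $W=K'\times\mathbb{Z}_2$. Number the faces so that $T_1\cap T_3$ lies over $a$. Then $M(W)/G$ is a sphere meeting each of the other two edges twice and missing $a$. So it bounds a regular neighborhood of $a$.

\emph{The handcuff graph.} The edge $a$ joins the two loops, and $F$ has cone points $(2,2,p,p)$, where $p$ is the order of the exchanged cone points. Since $g>1$, we have $p=3$. Then $K$ is the pyritohedral group, of order $24$, and $G$ lies in the rotation subgroup of $W=[4,3,2]$. Take the surface $M(W)$ of genus $5$. Since $24>4(5-1)$, its quotient by $G$ is a sphere with four cone points by (O2). It bounds a regular neighborhood of $a$, the only edge with distinct ends.
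\end{proof}

Propositions \ref{Pro:minmax} and \ref{Pro:sphere}, with (O2), prove Theorem \ref{Thm:A}.

\section{The symmetry of minimal surfaces}\label{Sec:symmetry}

\subsection{The realization of maximal actions}

A maximal action has order at least $4(g+1)$ by \cite{WWZZ}. If the surface is unknotted, Theorem \ref{Thm:A} conjugates the group into some $Isom^+(M)$. By maximality it is the whole of $Isom^+(M)$. This proves Theorem \ref{Thm:D}(1).

For the existence in Theorem \ref{Thm:D}(2), only the bold entries of Table \ref{tab:max} are missing.

\begin{proposition}\label{Pro:1197}
Let $W$ be $[3,3,3]$ or $[3,4,3]$, and let $M=M(W)$ be the surface with $(n_1,\dots,n_4)=(3,2,3,2)$. The actions of $Isom(M)$ are the bold entries of Table \ref{tab:max}.
\end{proposition}

\begin{proof}
Call the faces $a,b,c,d$ along the Coxeter diagram. The cyclic order is $a,b,d,c$. Reversing the diagram gives an isometry of $T$ which normalizes $W$, does not lie in $W$, and preserves this cyclic order. By uniqueness in Theorem \ref{Thm:B}, it preserves $M$. So $Isom(M)$ has order at least $2|W|$. This is $240$ for $g=11$ and $2304$ for $g=97$. In both cases it equals $24(g-1)$, which is the maximum.

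There is only one entry of genus $97$. The other entry of genus $11$ has group $[5,3,2]\cong A_5\times\mathbb{Z}_2^2$, which has no element of order $4$. Our group contains $[3,3,3]\cong S_5$, so the two actions are different.
\end{proof}

\subsection{The uniqueness for general maximal actions}

\begin{proposition}\label{Pro:rigid}
Let $M$ be one of the surfaces realizing Table \ref{tab:max}. Let $M'$ be a closed embedded minimal surface such that the actions of $Isom(M)$ and $Isom(M')$ are conjugate by a diffeomorphism $\phi:(M,S^3)\to(M',S^3)$. Then $M'$ is congruent to $M$.
\end{proposition}

\begin{proof}
Except for the two surfaces from \cite{BWW}, $M$ is quadrilateral for some $W$. Reflections are the isometries with two dimensional fixed set. So $\phi W\phi^{-1}$ is a reflection group with fundamental tetrahedron $\phi(T)$ and the same Coxeter matrix as $W$, and $M'$ is quadrilateral for it with the same numbering. Theorem \ref{Thm:B} applies.

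Let $M$ be the surface of genus $25$ or $121$ from \cite{BWW}. Then $G=Isom(M)\subset SO(4)$ by \cite[Proposition 5.1]{BWW}. The surface contains a $G$-invariant skeleton, a union of axes of half-turns in $G$, which cuts it into disks permuted transitively by $G$. Let $D$ be one of these disks. Its boundary $\Gamma$ is a geodesic quadrilateral whose convex hull is a tetrahedron. By \cite[Lemma 4.6]{BWW}, $D$ is the only minimal surface bounded by $\Gamma$ in this convex hull.

Diffeomorphic closed orientable spherical $3$-orbifolds are isometric, and every self-diffeomorphism of such an orbifold is isotopic to an isometry, see \cite{MSe}. After moving $M'$ by an isometry, we may therefore assume that $Isom(M')=G$ and that $\phi$ is equivariantly isotopic to the identity. Such an isotopy preserves every axis and fixes the points where axes cross. So $M'$ contains the skeleton, and $D'=\phi(D)$ is a minimal disk with boundary $\Gamma$ whose interior misses the skeleton.

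Let $H$ be a closed hemisphere containing $\Gamma$, and let $U=S^3\setminus H$. By Ros's two-piece theorem \cite{Ro}, a great sphere cuts $M'$ into exactly two components, so $M'\cap U$ is connected. The set $D'\cap U$ is open and closed in $M'\cap U$. It is not all of $M'\cap U$, because the skeleton contains a great circle not lying in $\partial H$, and this circle meets $U$. Hence $D'\subset H$.

So $D'$ lies in the convex hull of $\Gamma$. Therefore $D'=D$ and $M'=M$.
\end{proof}

Propositions \ref{Pro:1197} and \ref{Pro:rigid} prove Theorem \ref{Thm:D}(2). For any closed embedded minimal surface of genus $g>1$, the action of its symmetry group is extendable. So the last statement of Theorem \ref{Thm:D} follows by counting the entries of Table \ref{tab:max}.

\subsection{Further discussions}

Theorem \ref{Thm:A} cannot be extended to all extendable actions on unknotted surfaces. Take a great circle in a great sphere, and the half-turn about this circle. Attach a small unknotted handle to one of the two hemispheres, and attach its image to the other. If this action of genus $2$ were realized by a minimal surface, the axis would cut off an embedded orientable minimal surface of genus one bounded by a great circle. By Hardt and Simon \cite{HS}, a connected embedded orientable minimal surface bounded by a great circle is a hemisphere.

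In this example the half-turn exchanges the two sides. We do not know whether every action on an unknotted surface which preserves the sides can be realized.

Finally, we have not proved uniqueness in Theorem \ref{Thm:A}. Our argument uses reflections in Lemma \ref{Lem:first}, and they also reduce the conformal structures to one real parameter. It remains open, for example, whether the surface of genus $241$ is determined by its group action.

\end{document}
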